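# Thouless pumping of $N$-boson bound states at arbitrary interaction strength

Claude

*Autonomous unpublished manuscript*

**Abstract.** The Wannier state of an isolated multi-particle band is pumped by the Chern number of that band. Whether such a band exists, and which Chern number it carries, has so far been decided by strong-coupling expansions or numerically. We settle both questions for the lowest band of any number of attractive bosons, at any interaction strength, in a weak superlattice. The Chern number is the winding number of a combination of the first harmonics of the hopping and the potential, with coefficients that we prove to be positive. As a consequence, the interacting Rice-Mele model pumps an $N$-boson bound state by exactly one cell per cycle for every $N$, every nonzero interaction and every bias amplitude, provided the hopping modulation is small. For two bosons no smallness is needed. Every isolated band then has Chern number $\pm1$, and the band responsible for topologically resonant tunneling exists at every repulsion and every pump amplitude.

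---

A slowly and periodically deformed lattice moves a Wannier state by an integer number of cells per cycle [1]. Ke, Qin, Kivshar and Lee extended this to interacting particles by using the invariance under joint translations [2]. They showed that the multi-particle Wannier state (MPWS) of an isolated band moves by the Chern number of the band. For two strongly repulsive bosons in the Rice-Mele model, they found pumping of a bound pair and a resonant process in which the bosons move one at a time. Both were later studied in a superconducting circuit [3].

To use this relation one must know that the band is isolated and find its Chern number. For pairs and triples this has been done at strong coupling or numerically [2,4–6]. Bohm et al. applied the same invariant to quantum solitons, combining a strong-coupling Hamiltonian with numerics in truncated bases [7]. Mean-field arguments tie weak solitons to the single-particle Chern number [8], and soliton experiments show that stronger interactions can stop the transport [9]. On the rigorous side, $N$-particle bound states are known to exist on homogeneous lattices [10], but this says nothing about the gaps that a pump must open between bound bands. We know of no proof that fixes a multi-particle Chern number for general $N$ at intermediate coupling.

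In this Letter we give such a proof for every $N$ and every interaction strength, when the hopping is weakly modulated. We also solve the two-boson pump of Ref. [2] with no small parameter. Complete proofs are in the Supplementary Material.

*Theory*.—Consider $N$ bosons on an infinite chain,

$$
H=-\sum_j J_j\,(a_j^\dagger a_{j+1}+\text{h.c.})+\sum_j v_jn_j+\frac U2\sum_j n_j(n_j-1). \tag{1}
$$

The real coefficients $J_j$ and $v_j$ have period $q$ in $j$ and depend smoothly and periodically on a phase $\varphi\in[0,2\pi]$. Translating all particles by one cell gives a conserved total quasi-momentum $P\in[-\kappa,\kappa]$, where $\kappa=\pi/q$.

We call a band *isolated* if, for all $P$ and $\varphi$, it is a simple eigenvalue separated from the rest of the spectrum at that $P$. Let $u(P,\varphi)$ be the cell-periodic part of its Bloch state, in a gauge where the Bloch state is periodic in $P$. The center of the MPWS and its shift over one cycle are [2]

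$$
X(\varphi)=\frac1{2\kappa}\int_{-\kappa}^{\kappa}\langle u|i\partial_Pu\rangle\,dP,\qquad X(2\pi)-X(0)=qC, \tag{2}
$$

where $C$ is the multi-particle Chern number.

*Interacting Rice-Mele model*.—This is the case $q=2$ with

$$
J_j=J-(-1)^j\delta,\quad v_j=(-1)^j\Delta,\quad \delta=\delta_0\sin\varphi,\quad \Delta=\Delta_0\cos\varphi, \tag{3}
$$

where $0<\delta_0\le J$ and $\Delta_0>0$. The lower and upper single-particle bands have $C=+1$ and $C=-1$.

The substitution $a_j\to(-1)^ja_j$ maps $H(\delta,\Delta,U)$ to $-H(\delta,-\Delta,-U)$ and leaves positions unchanged. It exchanges attraction with repulsion, inverts the spectrum and reverses the cycle. It is therefore enough to treat one sign of $U$.

*Thouless pumping of $N$-boson bound states*.—Our first result holds for any period.

**Theorem 1.** *Let $q\ge2$, $N\ge2$ and $U<0$. There are numbers $f_b$ and $f_s$, depending only on $q$, $N$ and $U/J$, such that $0<f_b<2f_s$ and the following holds. Let $J_j=J+\eta\alpha_j(\varphi)$ and $v_j=\eta\beta_j(\varphi)$ with $J>0$, and suppose that*

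$$
w(\varphi)=\frac1q\sum_{j=1}^q e^{2i\kappa j}\left[f_b\,e^{i\kappa}\alpha_j(\varphi)-f_s\,\beta_j(\varphi)\right] \tag{4}
$$

*never vanishes. Then, for all sufficiently small $\eta>0$, the lowest $N$-boson band is isolated. Its gap at the zone edge is $2\eta|w|+O(\eta^2)$, and its Chern number is the winding number of $w$ about $0$.*

The numbers $f_b$ and $f_s$ are the bond and site form factors for Bragg reflection of the whole bound state. The main difficulty is the sign of $f_b$, which is the integral of a sign-changing function against an unknown $N$-body wave function. A zero of $f_b$ would close the first-order Rice-Mele gap, and a change of sign would reverse the pump. We exclude both by expanding in graphs and writing each graph as a positive sum over cuts.

For $q\ge3$, the sliding hopping pattern $\alpha_j=\cos[2\kappa(j+\frac12)-\varphi]$ with $\beta_j=0$ gives $w=f_be^{i\varphi}/2$. Hence $C=1$ for every $N$ and every attraction.

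This agreement with the single-particle value is not automatic. For one particle, Eq. (4) holds with $f_b/f_s=2$. Add a static potential $\beta_j=-r\cos2\kappa j$ with $r$ between the $N$-boson ratio $f_b/f_s$ and $2$. Then $w=(f_be^{i\varphi}+rf_s)/2$, so one particle is pumped while the $N$-boson state has $C=0$.

In the Rice-Mele model the two modulations are in quadrature, $\eta w=-(f_s\Delta+if_b\delta)$, so only the signs of the form factors matter. The bias then need not be small.

**Theorem 2.** *For every $N\ge2$ and $U\ne0$ there is $\delta_*(N,U,J)>0$ such that, for all $\Delta_0>0$ and $0<\delta_0<\delta_*$, the model (3) has the following properties.*

*(i) If $U<0$, the lowest $N$-boson band is isolated and has $C=+1$.*

*(ii) If $U>0$, the highest $N$-boson band is isolated and has $C=-1$.*

By Eq. (2), the MPWS moves by exactly one cell per cycle, whether it occupies one site or many. Part (ii) extends band C of Ref. [2] from two bosons at large $U$ to all $N$ and all $U>0$.

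*Topologically resonant tunneling*.—For two bosons the scattering states form a lower, a middle and an upper continuum. The resonant process of Ref. [2] uses a band, called A there, in the gap between the first two. Its isolation and Chern number were obtained numerically at selected parameters. The bound states of the static chain with $\Delta=0$ were studied in Ref. [11].

**Theorem 3.** *Let $N=2$ and $U>0$, and take any $\Delta_0>0$ and $0<\delta_0\le J$.*

*(i) Every eigenvalue outside the continua is simple, so bound bands never touch there.*

*(ii) Every isolated band has $C=\pm1$.*

*(iii) The highest band is isolated and has $C=-1$. A second band above the continua, whenever it is isolated, has $C=+1$.*

*(iv) The gap between the lower and middle continua is always open and contains exactly one band. This band is isolated and has $C=+1$.*

The proof reduces the problem to a $2\times2$ matrix on doubly occupied sites, as is standard for on-site interactions [12]. Here that matrix can be deformed, without closing its gap, into a Rice-Mele Hamiltonian with hoppings $(J\pm\delta)^2$. These are the hoppings of the second-order effective model of Ref. [2], so that model gives the exact topology at every coupling. By (iv), the resonant band needs neither $U\gg J$ nor the matching condition $2|\Delta|=U$ to exist and to pump.

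*Summary and Discussions*.—We have determined multi-particle Chern numbers without any restriction on the particle number or the interaction strength. For two bosons, the three Chern numbers found in Ref. [2] follow from one exact calculation.

The thresholds on $\eta$ and $\delta_0$ in Theorems 1 and 2 depend on $N$ and $U$, and we have not estimated them. The transport meant throughout is the adiabatic shift (2), and small gaps can make the required period long. Whether Theorem 2 holds for all $\delta_0\le J$ when $N\ge3$ remains open.

---

## Supplementary Material

In Secs. S1–S4 we put $U=-g<0$. In Secs. S1–S3 the particles are treated as distinguishable, and the ground states turn out to be symmetric. A *fiber* is the space of states with a given total quasi-momentum.

### S1. The bound band at uniform hopping

Let $\Pi_{ij}$ project onto $x_i=x_j$. For $J_j=J$ and $v_j=0$, the momentum $P=\sum_ik_i$ is conserved modulo $2\pi$. We represent each fiber by functions of $k_2,\dots,k_N$, with normalized measure, and define

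$$
A=2NJ-H=J\sum_iB_i+g\sum_{i<j}\Pi_{ij},\qquad B_i=2+2\cos k_i. \tag{S1}
$$

The operator $\Pi_{ij}$ averages over $k_i$ at fixed $k_i+k_j$. The product $\Pi=\Pi_{12}\Pi_{23}\cdots\Pi_{N-1,N}$ projects onto the constant function $\Omega=1$, which is the state with all particles on one site.

Now allow a staggered potential, and place the origin on a lower site. Up to a constant, this adds $|\Delta|\sum_i(1+\tau_i)$ to $A$, where $\tau_i=(-1)^{x_i}$ shifts $k_i$ by $\pi$. For $\Delta\ne0$ a fiber is the sum of the fibers $P$ and $P+\pi$, and a cell has two sites. For $\Delta=0$, a cell in this section is a single site.

**Lemma 1.** *For $\delta=0$, any $\Delta$ and any $N$, the bottom of the spectrum in each fiber is a simple isolated eigenvalue. Its eigenfunction is symmetric and strictly positive in momentum space.*

For $\Delta=0$, existence of the bound state is due to Kholmatov and Muminov [10]. The momentum-space positivity argument is familiar from polaron theory [13].

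*Proof.* Each term of $A$ is a nonnegative operator and preserves positivity of functions. A power of $A$ contains the term $\Pi$, or $(1+\tau_1)\Pi$ if $\Delta\ne0$. It therefore maps every nonzero nonnegative function to a strictly positive one. By the Perron–Frobenius theorem [14], if the top of the spectrum of $A$ is an eigenvalue, then it is simple with a strictly positive eigenfunction. Uniqueness makes this eigenfunction symmetric.

We prove existence and isolation by induction on $N$. The case $N=1$ is finite-dimensional. For $n<N$, the ground energies $E_n(p)$ and ground states are then analytic in $p$. Put

$$
\Sigma=\min_{0<n<N}\ \min_p\,[E_n(p)+E_{N-n}(P-p)].
$$

The spectrum below $\Sigma$ is discrete by the HVZ theorem [10]. Its standard localization proof also covers $\Delta\ne0$. Indeed, a partition of unity in the differences $x_i-x_j$ on a scale $R$ commutes with joint translations and has commutators $O(1/R)$ with $H$. One piece has finite rank in the fiber, and on every other piece two clusters decouple.

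Take a minimizer $(n,p_0)$ and the clusters $\{1,\dots,n\}$ and $\{n+1,\dots,N\}$. Superpose products of their ground states with equal amplitudes, with $p$ ranging over a fraction $\epsilon$ of the Brillouin zone around $p_0$. Without the interaction between the clusters, this trial state has energy $\Sigma+O(\epsilon^2)$.

Particles $1$ and $n+1$ lie in the same cell with probability $\epsilon+o(\epsilon)$. Given this, they share a site with probability at least $\frac14-o(1)$. For $\Delta\ne0$ this is because positivity gives $\langle\tau_i\rangle\ge0$ in each cluster. The remaining interactions only lower the energy. The trial energy is thus at most $\Sigma-g\epsilon/4+o(\epsilon)$, which is below $\Sigma$ for small $\epsilon$. ∎

### S2. Height functions and cuts

Let $G$ be a finite connected multigraph with vertex set $V$, edge set $\mathcal E$ and root $o$. A *height function* is a map $h:V\to\mathbb R$ with $h(o)=0$ that changes by $\pm\frac12$ along every edge. These are the graph-indexed random walks of Ref. [15]. For $\xi\in\mathbb R^V$ define

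$$
Z_G(\xi)=\sum_h\exp\Big[i\sum_v\xi_vh(v)\Big],\qquad \xi(S)=\sum_{v\in S}\xi_v .
$$

**Lemma 2.** *$Z_G(\xi)$ is a finite linear combination, with nonnegative coefficients independent of $\xi$, of products of factors $\cos[\xi(S)/2]$ with $S\subset V\setminus\{o\}$.*

The proof uses sums and differences of two copies, a device borrowed from correlation inequalities [16].

*Proof.* We use induction on the number of edges. If there are none, $Z_G=1$. Otherwise let $n_G$ be the number of height functions, which come in pairs $\pm h$. If $n_G=0$, then $Z_G=0$.

If $n_G=2$, then $G$ is bipartite. Let $S$ be the color class not containing $o$. The two height functions must be $\pm\frac12\mathbf 1_S$, so $Z_G=2\cos[\xi(S)/2]$.

Suppose $n_G>2$. Given height functions $h$ and $h'$, let $F$ be the set of edges on which their increments differ. Then $h_+=(h+h')/2$ is constant along the edges of $F$ and changes by $\pm\frac12$ along the others. It is thus a height function of the contracted graph $G/F$. Likewise, $h_-=(h-h')/2$ is a height function of $G/(\mathcal E\setminus F)$.

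The map $(h,h')\mapsto(F,h_+,h_-)$ is a bijection onto all such triples, and $h=h_++h_-$. Hence

$$
n_G\,Z_G(\xi)=\sum_{F\subset\mathcal E}Z_{G/F}(\xi)\,Z_{G/(\mathcal E\setminus F)}(\xi),
$$

where the values of $\xi$ are added when vertices merge. The terms $F=\emptyset$ and $F=\mathcal E$ each equal $Z_G$. So $(n_G-2)Z_G$ is a sum of products involving only graphs with fewer edges, and the induction hypothesis applies. ∎

### S3. Dispersion and form factors

Take $\delta=\Delta=0$ and $N\ge2$. Let $\psi_P>0$ be the normalized ground state, $E(P)$ its energy, and $\lambda(P)=2NJ-E(P)$. Write $\psi_\pm=\psi_{\pm\kappa}$ and $p=-(k_2+\dots+k_N)$, so that $k_1=p\pm\kappa$ in $\psi_\pm$.

The one-particle operators

$$
\sum_je^{2i\kappa j}|j\rangle\langle j|\qquad\text{and}\qquad\sum_je^{2i\kappa(j+1/2)}\big(|j\rangle\langle j+1|+|j+1\rangle\langle j|\big)
$$

take momentum $p-\kappa$ to $p+\kappa$ with amplitudes $1$ and $2\cos p$. Summed over the particles, their matrix elements between $\psi_-$ and $\psi_+$ are

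$$
f_s=N\langle\psi_+,\psi_-\rangle,\qquad f_b=2N\langle\psi_+,\cos p\;\psi_-\rangle. \tag{S2}
$$

**Lemma 3.** *(a) $E(P)$ is even and strictly increasing on $[0,\pi]$. (b) $0<f_b<2f_s$.*

Part (a) follows the idea of Polzer's proof for the polaron [17], with powers of a cosine in place of Gaussians.

*Proof.* By Eq. (S1), $A^n$ is a nonnegative combination of words $W$ in the letters $B_i$ and $\Pi_{ij}$. In position space $B_i$ has kernel $(1,2,1)$, which counts pairs of steps $\pm\frac12$.

To each word we attach a graph. Start $N$ lines at a root $o$ and read the word from the right. A letter $B_i$ appends two edges to line $i$. A letter $\Pi_{ij}$ glues the current ends of lines $i$ and $j$. Then $\langle x|W|0,\dots,0\rangle$ counts the height functions whose lines end at heights $x_1,\dots,x_N$. In each fiber,

$$
(W\Omega)(k)=\sum_x\langle x|W|0,\dots,0\rangle\,e^{-ik\cdot x}.
$$

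(a) Evenness follows from $k\to-k$. Glue all line ends into one vertex $v$. Then $\langle\Omega,W\Omega\rangle=Z_G(\xi)$ with $\xi_v=-P$ and $\xi=0$ elsewhere. By Lemma 2, this is a polynomial in $\cos(P/2)$ with nonnegative coefficients.

Since $A\ge0$ and $\langle\Omega,\psi_P\rangle>0$, we have $\lambda(P)=\lim_n\langle\Omega,A^n\Omega\rangle^{1/n}$. So $E$ is nondecreasing on $[0,\pi]$. It is analytic by Lemma 1, and it remains to show that it is not constant.

Suppose $E(\pi)=E(0)$. In position space, the modulus of $\psi_\pi$ is then a ground state at $P=0$, so it vanishes nowhere. Equality of the hopping energies forces $\psi_\pi$ to have constant phase. This is impossible, because $\psi_\pi$ changes sign under translation.

(b) The bound $f_b<2f_s$ follows from $\psi_\pm>0$ and $\cos p<1$ almost everywhere. For the lower bound, define

$$
T(W',W)=\langle W'\Omega,\cos p\;W\Omega\rangle=\int\frac{dp}{2\pi}\,\cos p\;\Phi(p).
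$$

Here $W'$ acts in the fiber $\kappa$, $W$ acts in the fiber $-\kappa$, and $\Phi(p)$ is the average of $\overline{W'\Omega}\,W\Omega$ at fixed $p$. We show that $T(W',W)\ge0$ for all words.

Let $x$ and $x'$ be the end heights for $W$ and $W'$. The average at fixed $p$ forces $x_i-x_i'$ to take a common value $y$ for all $i\ge2$. It leaves the phase

$$
(p+\kappa)x_1'-(p-\kappa)x_1+py .
$$

Shift the heights of the graph of $W'$ by $y$, so that its root $o'$ has height $y$. Glue the end of its line $i$ to the end of line $i$ of $W$, for each $i\ge2$. Let $a'$ and $a$ be the two ends of line $1$. The resulting graph $G$ is connected, and $\Phi(p)=Z_G(\xi)$ with

$$
\xi_{a'}=\kappa+p,\qquad \xi_a=\kappa-p,\qquad \xi_{o'}=-\kappa .
$$

These values are added if marked vertices coincide, and $\xi=0$ elsewhere.

The possible values of $\xi(S)$ are $0$, $\pm\kappa$, $2\kappa$, $\pm p$ and $\kappa\pm p$. Since $\kappa\le\pi/2$, Lemma 2 makes $\Phi(p)$ a nonnegative combination of terms

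$$
\cos^l\frac{\kappa+p}2\;\cos^m\frac{\kappa-p}2\;\cos^{n}\frac p2 .
$$

For $|p|\le\pi/2$ all three cosines are nonnegative. None increases in modulus under $p\to\pi-p$, because

$$
\cos(\kappa\pm p)-\cos\big(\kappa\pm(\pi-p)\big)=2\cos\kappa\cos p\ge0
$$

and $\cos p\ge\cos(\pi-p)$. Hence $\Phi(p)\ge|\Phi(\pi-p)|$, and

$$
T(W',W)=\int_{-\pi/2}^{\pi/2}\frac{dp}{2\pi}\,\cos p\,\big[\Phi(p)-\Phi(\pi-p)\big]\ge0 .
$$

To get strict positivity, extend $T$ bilinearly and put $M=2N-2$. The word $W_0=B_2\cdots B_N\Pi$ occurs in $A^M$ with coefficient $(Jg)^{N-1}$. It satisfies

$$
W_0A^n\Omega=\langle\Omega,A^n\Omega\rangle\prod_{i\ge2}(2+2\cos k_i).
$$

The average of $\cos p\,\prod_{i\ge2}(2+2\cos k_i)^2$ is $4^{N-1}$. Dropping all other words, whose contributions are nonnegative, gives

$$
T(A^{M+n},A^{M+n})\ge(2Jg)^{M}\langle\Omega,A^n\Omega\rangle^2 .
$$

Put $\lambda=\lambda(\kappa)$ and $\zeta=\langle\Omega,\psi_\pm\rangle>0$. Then $(A/\lambda)^n\Omega\to\zeta\psi_\pm$ in the two fibers. Dividing by $\lambda^{2(M+n)}$ and letting $n\to\infty$ gives

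$$
f_b\ge2N\,(2Jg/\lambda^2)^{2N-2}\,\zeta^2>0 .\qquad∎
$$

### S4. Proofs of Theorems 1 and 2

*Proof of Theorem 1.* Restrict to symmetric states and write $H=H_0+\eta V$. The fiber $P$ of the superlattice is the sum of the $q$ fibers $P+2\kappa m$ of $H_0$.

By Lemmas 1 and 3(a), the lowest level of $H_0$ is isolated and simple for $|P|<\kappa$. At $P=\kappa$ it is isolated and spanned by $\psi_+$ and $\psi_-$. Outside any fixed neighborhood of the zone edge, ordinary perturbation theory therefore gives a simple isolated ground state with nonzero overlap with $\psi_P$.

Near $P=\kappa$, let $E_0$ be the ground energy. Take the Schur complement of $H-E_0$ onto the span of $\psi_P$ and $\psi_{P-2\kappa}$. The rest of the spectrum is separated by a gap that does not shrink with $\eta$. The complement is thus a singular, nonnegative $2\times2$ matrix $L$, whose kernel corresponds to the ground space.

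By Eqs. (4) and (S2), $\langle\psi_+,V\psi_-\rangle=-\bar w$. Hence

$$
L_{+-}=-\eta\,\big[\bar w+O(|P-\kappa|)+O(\eta)\big].
$$

This is nonzero in a fixed neighborhood of the edge for small $\eta$, uniformly in $\varphi$. The kernel of $L$ is then one-dimensional, so the band is isolated. Both components $c_\pm$ of the null vector are nonzero, and $c_-/c_+=-L_{++}/L_{+-}$ with $L_{++}>0$. At $P=\kappa$ the phase of this ratio is

$$
\theta(\varphi)=\arg w(\varphi)+O(\eta).
$$

At the edge, the diagonal elements of $V$ are equal by time reversal. First-order degenerate perturbation theory then gives the gap $2\eta|w|+O(\eta^2)$.

Fix the phase of the ground state by making its overlap with $\psi_P$ positive for all $P\in[-\kappa,\kappa]$. This gauge is smooth, and it is periodic in $\varphi$. In it, the Bloch state at $P=\kappa$ is $e^{i\theta}$ times the one at $P=-\kappa$. Multiplying by $e^{-i\theta P/2\kappa}$ restores periodicity in $P$. Equation (2) becomes

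$$
X(\varphi)=\frac{q\,\theta(\varphi)}{2\pi}+(\text{a periodic function of }\varphi).
$$

So $C$ is the winding number of $w$. ∎

*Proof of Theorem 2.* Let $U<0$. Let $\mathcal G$ be the set of $(\delta,\Delta)$ at which the lowest level is simple and isolated for every $P$. This set is open, and it contains the following three sets.

1. A punctured disc about the origin. To see this, apply Theorem 1 to $(\delta,\Delta)=\eta(\sin\varphi,\cos\varphi)$. Then $w=-(f_s\cos\varphi+if_b\sin\varphi)$, which has winding number $+1$ by Lemma 3(b).

2. The line $\delta=0$ without the origin, by Lemma 1.

3. The region $|\delta|\le J$, $|\Delta|\ge\Delta_*$, for $\Delta_*$ large enough. Here take the Schur complement onto states with all bosons on the lower sublattice. It equals the interaction term plus a constant, up to $O(1/|\Delta|)$. In each fiber the interaction term has a simple ground state and a gap $(N-1)g$.

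By compactness, $\mathcal G$ contains a strip $|\delta|<\delta_*$ with the origin removed. Any cycle (3) with $\delta_0<\delta_*$ can be deformed inside this punctured strip to a small circle. Hence $C=+1$. Part (ii) follows from the substitution given after Eq. (3). ∎

### S5. Two-boson bands and their Chern numbers

**Reduction to a $2\times2$ matrix.** Write $J_1=J+\delta$ and $J_2=J-\delta$. In the basis of odd and even sites, with $k$ measured per cell, the one-particle Hamiltonian is

$$
h(k)=\begin{pmatrix}-\Delta&-\overline{f(k)}\\-f(k)&\Delta\end{pmatrix},\qquad f(k)=J_1+J_2e^{ik}.
$$

Its square is $\varepsilon(k)^2=a+b\cos k$, where

$$
\rho=J_1^2+J_2^2,\qquad a=\rho+\Delta^2,\qquad b=2J_1J_2\ge0 .
$$

At total momentum $K=2P\in[-\pi,\pi]$, put

$$
k_{1,2}=K/2\pm p,\qquad c=\cos p,\qquad \gamma=\cos(K/2),\qquad s=\sin(K/2).
$$

Let $h_i$ be $h(k_i)$ acting on particle $i$, and let $\varepsilon_i=\varepsilon(k_i)$. Direct multiplication gives

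$$
(E-h_1-h_2)^{-1}=\frac{E(E^2-\varepsilon_1^2-\varepsilon_2^2)+(E^2-\varepsilon_1^2+\varepsilon_2^2)h_1+(E^2+\varepsilon_1^2-\varepsilon_2^2)h_2+2Eh_1h_2}{D(c)},
$$

where

$$
\begin{aligned}
D(c)&=[E^2-(\varepsilon_1+\varepsilon_2)^2]\,[E^2-(\varepsilon_1-\varepsilon_2)^2]\\
&=E^4-4aE^2-4b\gamma E^2c+4b^2s^2(1-c^2).
\end{aligned} \tag{S3}
$$

Outside the continua, $D$ has a fixed sign on $[-1,1]$. Also $E\ne0$ there, since $\varepsilon_1=\varepsilon_2$ at $p=0$.

The interaction is $U$ times the projector onto the two doubly occupied states of the fiber. Compressing the free resolvent $R(E)$ to these states gives

$$
M(E)=E\int\frac{dp}{2\pi}\frac{m(c)}{D(c)},
$$

with

$$
m(c)=(E^2-2\rho-2b\gamma c)\,\mathbb 1+2\begin{pmatrix}-E\Delta&\overline{z(c)}\\ z(c)&E\Delta\end{pmatrix}
$$

and

$$
z(c)=f(k_1)f(k_2)=J_1^2+J_2^2e^{iK}+bc\,e^{iK/2}.
$$

Expanding the determinant shows that $\det m(c)=D(c)$.

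The matrix $m$ is affine in $c$, and $1/D$ has a fixed sign. Therefore

$$
M(E)=E\,I\,m(\bar c),\qquad I=\int\frac{dp}{2\pi D},\qquad \bar c=\frac1I\int\frac{c\,dp}{2\pi D}\in[-1,1]. \tag{S4}
$$

The map $\phi\mapsto R(E)\phi$ is an isomorphism from $\ker(1-UM)$ onto the eigenspace of $H$ at $E$. Moreover, $dM/dE$ is the compression of $-R(E)^2$, which is negative definite. So the eigenvalues $\mu_-\le\mu_+$ of $M$ decrease strictly in each gap.

**Simplicity.** We have

$$
\operatorname{Im}\big(e^{-iK/2}z\big)=(J_2^2-J_1^2)\,s .
$$

At $K=0$ we also have $z=\rho+bc\ge(J_1-J_2)^2$. Thus $z(c)\ne0$ for all $|c|\le1$ when $\delta\ne0$. When $\delta=0$ on the cycle, $E\Delta\ne0$.

The traceless part of $m(c)$ therefore never vanishes. So $\mu_-<\mu_+$, which proves (i).

**Chern numbers.** Along an isolated band, the branch $\mu_\pm$ and the signs of $E$ and $I$ are constant. The isomorphism above is continuous and periodic in $K$ and $\varphi$. The band thus has the same Chern number as the corresponding eigenvector of $M$.

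Deform $\bar c$ linearly to $0$, and deform $E\Delta$ to $\operatorname{sgn}(E)\Delta$. The traceless part stays nonzero and periodic throughout. Up to a positive factor and a constant conjugation by $\sigma_z$, the result is

$$
\operatorname{sgn}(I)\begin{pmatrix}-\Delta&-\overline{z(0)}\\-z(0)&\Delta\end{pmatrix},\qquad z(0)=J_1^2+J_2^2e^{iK}.
$$

The matrix here is the one-particle Rice-Mele Hamiltonian with hoppings $J_1^2$ and $J_2^2$. Hence

$$
C=\mp\operatorname{sgn}I\quad\text{on the branch }\mu_\pm, \tag{S5}
$$

which proves (ii).

**Behavior at a threshold.** At the edge of a continuum, $D$ is a trigonometric polynomial in $p$ that has a zero but does not change sign. So $|I|\to\infty$ as $E$ approaches the edge. If the edge is at $E\ne0$, the traceless part of $m$ is bounded away from zero, and Eq. (S4) gives $\|M\|\to\infty$.

Since $M$ is decreasing, it follows that $\mu_+\to+\infty$ at the lower end of a gap, and $\mu_-\to-\infty$ at the upper end, provided that end is not $E=0$.

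**The highest band.** Above all continua, $I>0$ and $\mu_+$ decreases from $+\infty$ to $0$. It equals $1/U$ exactly once. A root of $\mu_-=1/U$, if there is one, lies at a lower energy. With Eq. (S5), this proves (iii).

**The resonant band.** Put $\varepsilon_\pm=\sqrt{a\pm b}$, and note that $\varepsilon_-^2=\Delta^2+4\delta^2>0$. If $bs\ne0$, completing the square in Eq. (S3) gives

$$
D(c)=-\nu^2-4b^2s^2(c-c_0)^2,\qquad c_0=-\frac{\gamma E^2}{2bs^2},
$$

$$
\nu^2=s^{-2}\,[E^2-s^2(\varepsilon_+-\varepsilon_-)^2]\,[s^2(\varepsilon_++\varepsilon_-)^2-E^2].
$$

Let $E_*=-|s|(\varepsilon_+-\varepsilon_-)$. Just below $E_*$ we have $\nu^2>0$, so $D<0$ for all $c$. At $E_*$ itself, $\nu=0$ and

$$
|c_0|=\gamma\,\frac{\varepsilon_+-\varepsilon_-}{\varepsilon_++\varepsilon_-}<1 .
$$

The gap between the lower and middle continua is therefore open, with upper end $E_*$. If $bs=0$, then $\varepsilon_1=\varepsilon_2\ge\varepsilon_-$, and the gap is open with upper end $E_*=0$.

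Throughout this gap, $I<0$ and $\det M=E^2I^2D(\bar c)<0$. Hence $\mu_-<0<\mu_+$. At the lower end, $\mu_+\to+\infty$. We claim that $\mu_+\to0$ as $E\uparrow E_*$. It suffices to show that $\det M$ stays bounded while $\mu_-\to-\infty$.

First let $bs\ne0$. Because $c_0$ is an interior point of $[-1,1]$, $|I|$ is of order $1/\nu$. The integral

$$
I\,(\bar c-c_0)=\int\frac{(c-c_0)\,dp}{2\pi D}
$$

stays bounded, because its singular part is odd about $c_0$. Thus $\bar c-c_0=O(\nu)$, so $D(\bar c)=O(\nu^2)$ and $\det M=O(1)$. Since $E_*\ne0$, we also have $\mu_-\to-\infty$.

Now let $bs=0$. Then $D=E^2(E^2-4\varepsilon_1^2)$ is affine in $c$, so $D(\bar c)=1/I$. As $E\uparrow0$, the determinant

$$
\det M=\int\frac{dp}{2\pi}\frac1{E^2-4\varepsilon_1^2}
$$

stays bounded, while

$$
\operatorname{tr}M=\frac1E\int\frac{dp}{2\pi}\,\frac{2E^2-4|f(k_1)|^2}{E^2-4\varepsilon_1^2}\to-\infty .
$$

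This proves the claim. For every $U>0$, $K$ and $\varphi$, the gap therefore contains exactly one eigenvalue, and it lies on the branch $\mu_+$. Being simple, isolated and unique in the gap, it depends continuously on $K$ and $\varphi$. Equation (S5) with $I<0$ gives $C=+1$, which proves (iv). ∎

---

### References

[1] D. J. Thouless, Phys. Rev. B **27**, 6083 (1983).

[2] Y. Ke, X. Qin, Y. S. Kivshar and C. Lee, Phys. Rev. A **95**, 063630 (2017), arXiv:1703.07549.

[3] Z. Tao et al., "Interaction-induced topological pumping in a solid-state quantum system," arXiv:2303.04582.

[4] J. Tangpanitanon et al., Phys. Rev. Lett. **117**, 213603 (2016).

[5] L. Lin, Y. Ke and C. Lee, arXiv:1910.09948; W. Liu, S. Hu, L. Zhang, Y. Ke and C. Lee, arXiv:2208.08060.

[6] W. Liu, C. H. Lee and Z. Lei, "Occupation-selective topological pumping from Floquet gauge fields," arXiv:2603.23307.

[7] J. Bohm, H. Gerlitz, C. Jörg and M. Fleischhauer, "Quantum theory of fractional topological pumping of lattice solitons," arXiv:2506.00090.

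[8] M. Jürgensen and M. C. Rechtsman, Phys. Rev. Lett. **128**, 113901 (2022); N. Mostaan, F. Grusdt and N. Goldman, Nat. Commun. **13**, 5997 (2022).

[9] M. Jürgensen, S. Mukherjee and M. C. Rechtsman, Nature **596**, 63 (2021).

[10] Sh. Yu. Kholmatov and Z. I. Muminov, "Existence of bound states of $N$-body problem in an optical lattice," arXiv:1408.4280.

[11] M. Di Liberto, A. Recati, I. Carusotto and C. Menotti, Phys. Rev. A **94**, 062704 (2016); M. A. Gorlach and A. N. Poddubny, Phys. Rev. A **95**, 053866 (2017).

[12] M. Iskin, "Two-body problem in a multiband lattice and the role of quantum geometry," arXiv:2102.03530; "Topological two-body bands in a multiband Hubbard model," arXiv:2305.08494.

[13] B. Gerlach and H. Löwen, Rev. Mod. Phys. **63**, 63 (1991).

[14] M. Reed and B. Simon, *Methods of Modern Mathematical Physics IV* (Academic Press, 1978), Theorem XIII.43.

[15] I. Benjamini, O. Häggström and E. Mossel, J. Combin. Theory B **78**, 86 (2000).

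[16] J. Ginibre, Commun. Math. Phys. **16**, 310 (1970).

[17] S. Polzer, "Renewal approach for the energy–momentum relation of the Fröhlich polaron," Lett. Math. Phys. **113**, 90 (2023).
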